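\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CX}{{\mathcal X}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\DC}{{\mathbb C}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\Frob}{{\operatorname{Frob}}}
\newcommand{\Fr}{{\operatorname{Fr}}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\prim}{{\mathrm{prim}}}
\newcommand{\coprim}{{\mathrm{coprim}}}
\newcommand{\lgl}{\langle}
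\newcommand{\rgl}{\rangle}
\newcommand{\qchoose}{\genfrac{[}{]}{0pt}{}}

\begin{document}

\title[Frobenius pull-backs and simple tensor products]
{Frobenius pull-backs, simple tensor products and binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Fiebig's category of graded spaces with operators for an arbitrary
Cartan matrix, an arbitrary field and arbitrary quantum parameters. We
determine when a Frobenius pull-back exists, and we prove Steinberg's tensor
product theorem in a form that covers all Kac--Moody hyperalgebras, all
symmetrizable quantum groups at all roots of unity, and the special isogenies.
In the symmetrizable case we prove a converse, which classifies the pairs of
simple highest weight modules whose tensor product is simple. Finally, we show
that Lusztig's quantum Frobenius homomorphism and its splitting exist for every
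Cartan datum and every root of unity. This confirms an expectation of Lusztig.
\end{abstract}

\maketitle

\section{Introduction}
Let $I$ be a finite set and $X$ a lattice, with linearly independent elements
$\alpha_i\in X$ and linear forms $\alpha_i^\vee\colon X\to\DZ$ for $i\in I$.
We write $\lgl\mu,i\rgl=\alpha_i^\vee(\mu)$ and $a_{ij}=\lgl\alpha_j,i\rgl$,
and we assume only that $a_{ii}=2$. Let $K$ be a field of characteristic
$p\ge0$, and choose $q_i\in K^\times$ for each $i$. Following Fiebig \cite{F},
we consider the category $\CX$ of $X$-graded $K$-vector spaces $M$ with
operators $E_{i,n}$ and $F_{i,n}$ of degrees $n\alpha_i$ and $-n\alpha_i$ that
have the following properties.
\begin{itemize}
\item The weight spaces are finite dimensional, and only finitely many weights
of $M$ lie above any given element of $X$.
\item $E_{i,m}$ commutes with $F_{j,n}$ for $i\ne j$, and on $M_\mu$ we have
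$$
E_{i,m}F_{i,n}=\sum_r\qchoose{\lgl\mu,i\rgl+m-n}{r}_{q_i}F_{i,n-r}E_{i,m-r}.
$$
\item The joint kernel of the $E$-operators is a complement of the sum of the
images of the $F$-operators.
\end{itemize}
This category is semisimple, with one simple object $S(\lambda)$ for each
$\lambda\in X$. Fiebig constructs a Frobenius pull-back and proves a version of
Steinberg's tensor product theorem in $\CX$ when $(a_{ij})$ is of simply laced
finite type and all $q_i$ equal one element $q$ that is $\pm1$ or of odd order
\cite[Theorems B and C]{F}. We remove these hypotheses, and then we show that
the resulting tensor product theorem is the best possible.

We call a tuple $(\ell_i)_{i\in I}$ of positive integers {\em admissible} if
\begin{enumerate}
\item[(A1)] $\qchoose{\ell_i}{r}_{q_i}=0$ for all $i$ and $0<r<\ell_i$,
\item[(A2)] $\ell_i$ divides $\ell_ja_{ij}$ for all $i,j$.
\end{enumerate}
Such a tuple defines new data: the lattice
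$X^\sharp=\{\mu\in X\mid\lgl\mu,i\rgl\in\ell_i\DZ\text{ for all $i$}\}$, the
roots $\ell_i\alpha_i$, the coroots $\ell_i^{-1}\alpha_i^\vee$ and the
parameters $q_i^{\ell_i^2}$. We denote the associated category by $\CX^\sharp$
and its simple objects by $S^\sharp(\lambda)$.

\begin{theoremA}
For each admissible tuple there is a functor
$\Frob^\ast\colon\CX^\sharp\to\CX$ with
$\Frob^\ast S^\sharp(\lambda)\cong S(\lambda)$ for all $\lambda\in X^\sharp$.
The operators $E_{i,n}$ and $F_{i,n}$ vanish on its image unless $\ell_i$
divides $n$.
\end{theoremA}
If $X$ contains fundamental weights, then admissibility is also necessary for
this. A weight $\lambda_0$ is called {\em restricted} if
$0\le\lgl\lambda_0,i\rgl<\ell_i$ for all $i$.

\begin{theoremB}
Let $(\ell_i)$ be admissible, and suppose that
\begin{enumerate}
\item[(A3)] $q_i^{\ell_ia_{ij}}=q_j^{\ell_ia_{ji}}$ for all $i,j$.
\end{enumerate}
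If $\lambda_0$ is restricted and $\lambda_1\in X^\sharp$, then
$$
S(\lambda_0)\otimes\Frob^\ast S^\sharp(\lambda_1)\cong S(\lambda_0+\lambda_1).
$$
\end{theoremB}
Condition (A3) is automatic if $q_i^{a_{ij}}=q_j^{a_{ji}}$ for all $i,j$. This
holds for every symmetrizable quantum group and for the hyperalgebra of every
Kac--Moody algebra, symmetrizable or not. In these cases $S(\lambda)$ is the
simple module with highest weight $\lambda$. The argument in \cite{F} uses the
Pfaff--Saalsch\"utz identity and the higher Serre relations to show that a
restricted simple object is generated by the operators $F_{i,1}$. That
statement is false in our generality (Remark \ref{rem-notgen}). Our proof of
Theorem B uses no Serre relations at all.

Now let $(a_{ij})$ be an indecomposable generalized Cartan matrix, let $d_i$ be
positive integers with $d_ia_{ij}=d_ja_{ji}$, and let $q_i=q^{d_i}$ for a root
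of unity $q\in K$ (we allow $q=1$). Denote by $e_i$ the order of $q_i^2$. Each
weight $\lambda$ has {\em digits} $\lambda_{i,k}$, defined by
\begin{equation}\label{eqn-digits}
\lgl\lambda,i\rgl=\lambda_{i,-1}+e_i\sum_{k\ge0}\lambda_{i,k}p^k,
\qquad 0\le\lambda_{i,-1}<e_i.
\end{equation}
For $p>0$ the sum is the $p$-adic expansion of an integer. For $p=0$ it
consists of the single term $\lambda_{i,0}\in\DZ$. We make the set $\CP$ of the
pairs $(i,k)$ that occur here into a graph. For $i\ne j$ we join $(i,k)$ and
$(j,k)$ if
\begin{equation}\label{eqn-edges}
k=-1\text{ and }q_i^{2a_{ij}}\ne1,\qquad\text{or}\qquad
k\ge0\text{ and }a_{ij}a_{ji}\ne0\text{ in $K$}.
\end{equation}
The {\em support} of $\lambda$ is the set of $(i,k)\in\CP$ with
$\lambda_{i,k}\ne0$.

\begin{theoremC}
Let $\lambda,\mu\in X$. Then $S(\lambda)\otimes S(\mu)$ is simple if and only
if no connected component of $\CP$ meets both the support of $\lambda$ and the
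support of $\mu$.
\end{theoremC}

Our last result concerns the quantum groups themselves. Let $(I,\cdot)$ be a
Cartan datum, $\zeta\in\DC$ a root of unity, and $\ell_i$ the order of
$\zeta^{i\cdot i}$. For a commutative $\DZ[\zeta]$-algebra $R$ let $\bff_R$ and
$\dot U_R$ be Lusztig's divided power algebra and modified quantum group at
$v=\zeta$. Let $\bff_R^\sharp$ and $\dot U^\sharp_R$ be their analogues for the
Cartan datum $i\circ j=\ell_i\ell_j\,(i\cdot j)$.

\begin{theoremD}
For every Cartan datum and every $\zeta$ there are homomorphisms of
$R$-algebras $\Fr\colon\bff_R\to\bff_R^\sharp$ and
$\Fr'\colon\bff_R^\sharp\to\bff_R$ with
$$
\Fr(\theta_i^{(n)})=\begin{cases}\theta_i^{(n/\ell_i)},&\text{if }n\in\ell_i\DZ,\\
0,&\text{otherwise,}\end{cases}
\qquad\Fr'(\theta_i^{(n)})=\theta_i^{(\ell_in)}.
$$
For every root datum, $\Fr$ induces a homomorphism
$\dot U_R\to\dot U_R^\sharp$.
\end{theoremD}

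Lusztig proves this in \cite[Chapter 35]{LQG} under two assumptions: the Dynkin
diagram has no odd cycles, and $\ell_i\ge1-a_{ij}$ whenever $i\ne j$ and
$\ell_j\ge2$. He expresses the hope that no restriction is needed
\cite[35.5.2]{LQG}. McGerty \cite{M} constructs $\Fr$ by means of Hall algebras
when the order of $\zeta^2$ is prime to all $(i\cdot i)/2$, and Lentner
\cite{Le} treats finite type at arbitrary roots of unity. Lusztig's inequality
is still assumed in recent work, see \cite[Section 5.5]{LTV}. To our knowledge
the general case was open. For example, none of the results just quoted applies
to type $A_2^{(2)}$ at a primitive fourth root of unity.

In finite type, the tensor product theorem and its refinement by special
isogenies are due to Steinberg \cite{St}, and the quantum version is due to
Lusztig \cite{L89}. Andersen \cite{A} proves it for all integral weights in
positive characteristic, and Negron \cite{N} for dominant weights at roots of
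unity of any order in characteristic $0$. For restricted weights of simple
algebraic groups, Theorem C is a result of Seitz \cite[(1.6)]{Se}. The special
case of Theorem B in which all $q_i=1$ and all $\ell_i=p$ may be known to
experts on Kac--Moody groups. We do not know of an earlier version of Theorem B
or Theorem C for general Cartan matrices and roots of unity. The idea of
obtaining the Frobenius pull-back of a simple module from the commutation
relations alone is Fiebig's, and our proof of Theorem A extends his. The new
ingredients are Proposition \ref{prop-prim}, the results of Section
\ref{sec-simple}, and the passage from simple modules back to the algebra in
Section \ref{sec-qg}.

\subsection*{Notational conventions}
We set $[n]=\frac{v^n-v^{-n}}{v-v^{-1}}$ and
$\qchoose ab=\frac{[a][a-1]\cdots[a-b+1]}{[1][2]\cdots[b]}\in\DZ[v,v^{-1}]$ for
$a\in\DZ$ and $b\ge0$, and $\qchoose ab=0$ for $b<0$. A subscript $q$ denotes
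evaluation at $v=q$. Operators with index $n=0$ are the identity, and operators
with index $n<0$ are zero. Unless bounds are given, sums run over all integers.

\section{Graded spaces with operators and their simple objects}
In this section we recall the category $\CX$. The results are those of
\cite[Theorem A and Section 5]{F}. As they are stated there for finite root
systems only, we include short proofs.

\subsection{Setup}
A {\em datum} consists of $X$, $\alpha_i$, $\alpha_i^\vee$ and $q_i$ as in the
first paragraph of the introduction. We call it {\em symmetric} if
$q_i^{a_{ij}}=q_j^{a_{ji}}$ for all $i,j$. We write $\mu\le\lambda$ if
$\lambda-\mu$ is a sum of elements $\alpha_i$. {\em Fundamental weights} are
elements $\omega_i\in X$ with $\lgl\omega_i,j\rgl=\delta_{ij}$.

\begin{definition}
A {\em module} is an $X$-graded $K$-vector space $M$ with operators $E_{i,n}$
and $F_{i,n}$ ($i\in I$, $n>0$) of degrees $n\alpha_i$ and $-n\alpha_i$ such
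that the following holds.
\begin{enumerate}
\item[(X1)] For each $\mu\in X$ the space $\bigoplus_{\nu\ge\mu}M_\nu$ is
finite dimensional.
\item[(X2)] For $x\in M_\mu$ we have
$$
E_{i,m}F_{j,n}x=\begin{cases}F_{j,n}E_{i,m}x,&\text{if $i\ne j$},\\
\sum_r\qchoose{\lgl\mu,i\rgl+m-n}{r}_{q_i}F_{i,n-r}E_{i,m-r}x,&\text{if $i=j$}.
\end{cases}
$$
\end{enumerate}
Submodules are graded, and homomorphisms preserve the grading. The space
$M^\prim$ of {\em primitive} vectors is the joint kernel of the $E_{i,n}$ with
$n>0$. The space $M^\coprim$ of {\em coprimitive} vectors is the sum of the
images of the $F_{i,n}$ with $n>0$. The category $\CX$ is the full subcategory
of those modules that satisfy
\begin{enumerate}
\item[(X3)] $M=M^\prim\oplus M^\coprim$.
\end{enumerate}
\end{definition}

We note three facts. By (X1), each non-zero submodule contains a non-zero
primitive vector. By (X2), the subspace generated by a homogeneous primitive
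vector under the $F$-operators is a submodule. Finally, if $x\in M_\mu$ is
killed by $E_{i,n}$ for one fixed $i$ and all $n>0$, then
\begin{equation}\label{eqn-EF}
E_{i,r}F_{i,r}x=\qchoose{\lgl\mu,i\rgl}{r}_{q_i}x.
\end{equation}

\subsection{The simple objects}
A module is {\em $F$-cyclic with highest weight $\lambda$} if it is generated
under the $F$-operators by a non-zero vector of weight $\lambda$.

\begin{proposition}\label{prop-S}
\begin{enumerate}
\item For each $\lambda\in X$ there is a simple $F$-cyclic module $S(\lambda)$
with highest weight $\lambda$, and it is a quotient of every $F$-cyclic module
with highest weight $\lambda$.
\item An $F$-cyclic module $M$ with highest weight $\lambda$ is isomorphic to
$S(\lambda)$ if and only if $M^\prim=M_\lambda$. In particular, $S(\lambda)$
lies in $\CX$.
\item Each object of $\CX$ is a direct sum of modules $S(\lambda)$.
\end{enumerate}
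\end{proposition}
\begin{proof}
Let $Z(\lambda)$ be the free algebra on symbols $x_{i,n}$ ($i\in I$, $n>0$). We
grade it so that $1$ has weight $\lambda$ and left multiplication $F_{i,n}$ by
$x_{i,n}$ has degree $-n\alpha_i$. Set $E_{i,m}(1)=0$, and define $E_{i,m}$ on a
word $x_{j,n}w$ by the right hand side of (X2), using induction on the length.
Then $Z(\lambda)$ is a module. The same induction shows that each $F$-cyclic
module with highest weight $\lambda$ is a quotient of $Z(\lambda)$. Proper
submodules of $Z(\lambda)$ vanish in degree $\lambda$, so $Z(\lambda)$ has a
unique simple quotient. This proves (1). The first two facts noted above show
that $M$ is simple if and only if $M^\prim=M_\lambda$. This proves (2).

Let $M$ be in $\CX$. By (X3) and (2), a non-zero primitive vector of weight
$\lambda$ generates a copy of $S(\lambda)$. So a homogeneous basis of $M^\prim$
yields a homomorphism $\bigoplus_jS(\lambda_j)\to M$. It is injective on
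primitive vectors, hence injective. It is surjective by (X3) and descending
induction on the weight.
\end{proof}

\begin{lemma}\label{lem-rankone}
If $d=\lgl\lambda,i\rgl\ge0$, then $S(\lambda)_{\lambda-n\alpha_i}=0$ for all
$n>d$.
\end{lemma}
\begin{proof}
Consider the datum in which $I$ is replaced by $\{i\}$. For this datum
$V=\bigoplus_nS(\lambda)_{\lambda-n\alpha_i}$ is an $F$-cyclic module. The
$E_{j,m}$ with $j\ne i$ and $m>0$ vanish on $V$, so $V^\prim=V_\lambda$ and $V$
is simple. Another $F$-cyclic module with highest weight $\lambda$ has a basis
$v_0,\dots,v_d$ and the operators
$$
F_{i,m}v_n=\qchoose{m+n}{m}_{q_i}v_{n+m},\qquad
E_{i,m}v_n=\qchoose{d+m-n}{m}_{q_i}v_{n-m},
$$
where $v_n=0$ for $n\notin\{0,\dots,d\}$. Indeed, this is the specialization of
the $(d+1)$-dimensional representation of quantum $\mathfrak{sl}_2$, in which
the divided powers satisfy (X2) by \cite[3.1.9]{LQG}. By Proposition
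\ref{prop-S}, $V$ is a quotient of this module.
\end{proof}

\section{Periods of quantum binomial coefficients}
We collect the arithmetic needed for condition (A1). We use the following
identities \cite[1.3.1 and 1.3.4]{LQG}, in which $a,b\in\DZ$ and $n\ge0$:
\begin{gather}
\qchoose{a+b}{n}=\sum_{r+s=n}v^{as-br}\qchoose ar\qchoose bs,\label{eqn-CV}\\
\prod_{s=0}^{n-1}(1+v^{2s}z)=\sum_rv^{r(n-1)}\qchoose nrz^r,\qquad
\sum_r(-1)^rv^{r(1-n)}\qchoose nr=\delta_{n,0}.\label{eqn-gauss}
\end{gather}

\begin{definition}
An integer $\ell\ge1$ is a {\em period} of $q\in K^\times$ if
$\qchoose\ell r_q=0$ for all $0<r<\ell$.
\end{definition}

\begin{lemma}\label{lem-periods}
If $q$ is not a root of unity, then $1$ is its only period. If $q^2$ has finite
order $e$, then the periods of $q$ are $1$ and the numbers $ep^k$, where
$k\ge0$ if $p>0$, and $k=0$ if $p=0$.
\end{lemma}
\begin{proof}
If $\ell\ge2$ is a period, then $[\ell]_q=0$, hence $q^{2\ell}=1$. Suppose that
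$e$ divides $\ell$. Then the product in \eqref{eqn-gauss} for $n=\ell$ and
$v=q$ equals $(1-(-z)^e)^{\ell/e}$. This polynomial has exactly two non-zero
coefficients if and only if $\ell/e$ is $1$ or a power of $p$.
\end{proof}

The next statement is a form of the $q$-Lucas theorem, cf.\
\cite[34.1.2]{LQG}.

\begin{lemma}\label{lem-Lucas}
Let $\ell$ be a period of $q$, let $q^\sharp=q^{\ell^2}$ and $a,b\in\DZ$.
\begin{enumerate}
\item $\qchoose{\ell a}{r}_q=0$ for $r\notin\ell\DZ$, and
$\qchoose{\ell a}{\ell b}_q=\qchoose ab_{q^\sharp}$.
\item $\qchoose{a+\ell b}{r}_q=q^{-\ell br}\qchoose ar_q$ for $0\le r<\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $c(a,r)=\qchoose{\ell a}{r}_q$. Applying \eqref{eqn-CV} to $\ell a+\ell$
gives
$$
c(a+1,r)=q^{-\ell r}c(a,r)+q^{\ell(\ell a+\ell-r)}c(a,r-\ell).
$$
Together with $c(0,r)=\delta_{r,0}$ and $c(a,r)=0$ for $r<0$, this determines
$c$. The values claimed in (1) satisfy the same recursion, by \eqref{eqn-CV}
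applied to $a+1$ at $v=q^\sharp$. Claim (2) follows from (1) and
\eqref{eqn-CV}.
\end{proof}

\section{The Frobenius pull-back and Steinberg's theorem}
In this section we prove Theorems A and B. The datum is arbitrary.

\subsection{The Frobenius pull-back}
Let $(\ell_i)$ be admissible. By (A2) we have $\ell_j\alpha_j\in X^\sharp$, so
the data described before Theorem A form a datum, the {\em dual datum}. Its
matrix and its parameters are
$$
a_{ij}^\sharp=\ell_ja_{ij}/\ell_i,\qquad q_i^\sharp=q_i^{\ell_i^2}.
$$
As $(q_i^\sharp)^{a_{ij}^\sharp}=q_i^{\ell_i\ell_ja_{ij}}$, the dual of a
symmetric datum is symmetric.

Let $N$ be a module for the dual datum, with operators $E^\sharp_{i,n}$ and
$F^\sharp_{i,n}$. We define $\Frob^\ast N$ to be the space $N$, graded by $X$
via $X^\sharp\subset X$, with the operators
$$
E_{i,\ell_in}=E^\sharp_{i,n},\qquad F_{i,\ell_in}=F^\sharp_{i,n},\qquad
E_{i,n}=F_{i,n}=0\text{ for }n\notin\ell_i\DZ.
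$$

\begin{theorem}\label{thm-Frob}
\begin{enumerate}
\item If $(\ell_i)$ is admissible, then $\Frob^\ast N$ is a module. The functor
$\Frob^\ast$ sends $\CX^\sharp$ to $\CX$, and
$\Frob^\ast S^\sharp(\lambda)\cong S(\lambda)$ for $\lambda\in X^\sharp$.
\item Suppose that $X$ contains fundamental weights. Let $(\ell_i)$ be a tuple
of positive integers such that $F_{i,n}$ vanishes on $S(\ell_j\omega_j)$ for
all $i,j$ and $n\notin\ell_i\DZ$. Then $(\ell_i)$ is admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $\nu\in X^\sharp$ and $\nu\ge\mu$, then $\nu$ lies above one of the
finitely many elements $\mu+\sum r_i\alpha_i\in X^\sharp$ with
$0\le r_i<\ell_i$, in the order of the dual datum. So (X1) holds. For $i\ne j$,
(X2) is clear. Let $i=j$ and $x\in N_\mu$. The operator $F_{i,n-r}E_{i,m-r}$
vanishes unless $m\equiv n\equiv r$ modulo $\ell_i$. In this case $\ell_i$
divides $\lgl\mu,i\rgl+m-n$, so by Lemma \ref{lem-Lucas} the coefficient
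vanishes unless $\ell_i$ divides $r$. Hence both sides of (X2) are zero unless
$\ell_i$ divides $m$ and $n$. If it does, then Lemma \ref{lem-Lucas} turns (X2)
into the corresponding relation for $N$. The construction does not change the
primitive vectors, the coprimitive vectors or the property of being $F$-cyclic.
Now apply Proposition \ref{prop-S}.

(2) Formula \eqref{eqn-EF} for the highest weight vector of
$S(\ell_i\omega_i)$ gives (A1). Let $j\ne i$, let $v$ be the highest weight
vector of $S(\ell_j\omega_j)$, and set $x=F_{j,\ell_j}v$. Then $x\ne0$ by
\eqref{eqn-EF}, and $E_{i,n}x=0$ for $n>0$. So \eqref{eqn-EF} gives
$\qchoose{-\ell_ja_{ij}}{r}_{q_i}=0$ for $0<r<\ell_i$. By Lemma
\ref{lem-Lucas}(2) this coefficient is non-zero if $r$ is the residue of
$-\ell_ja_{ij}$ modulo $\ell_i$. Hence the residue is $0$, which is (A2).
\end{proof}

\subsection{Tensor products}
Let $M$ and $N$ be modules. For $x\in M_\mu$ and $y\in N_\nu$ we set
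\begin{equation}\label{eqn-tensor}
\begin{aligned}
E_{i,n}(x\otimes y)&=\sum_{s+t=n}q_i^{t(\lgl\mu,i\rgl+s)}E_{i,s}x\otimes E_{i,t}y,\\
F_{i,n}(x\otimes y)&=\sum_{s+t=n}q_i^{-s(\lgl\nu,i\rgl-t)}F_{i,s}x\otimes F_{i,t}y.
\end{aligned}
\end{equation}
These are the formulas for Lusztig's comultiplication \cite[3.1.5]{LQG}.

\begin{lemma}\label{lem-tensor}
Suppose that $M$ is $F$-cyclic, and that $q_i^{ta_{ij}}=q_j^{ta_{ji}}$ for all
$i,j,t$ such that $E_{i,t}\ne0$ on $N$. Then $M\otimes N$ is a module. The
second hypothesis always holds if the datum is symmetric.
\end{lemma}
\begin{proof}
Axiom (X1) holds since $M$ has a highest weight. Let $i\ne j$. The coefficients
of $E_{i,s}F_{j,s'}x\otimes E_{i,t}F_{j,t'}y$ in $E_{i,m}F_{j,n}(x\otimes y)$
and in $F_{j,n}E_{i,m}(x\otimes y)$ have the ratio
$q_i^{-ts'a_{ij}}q_j^{ts'a_{ji}}$. This is $1$ unless the term vanishes.

Let $i=j$. We drop the index $i$ and write $\mu,\nu$ for
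$\lgl\mu,i\rgl,\lgl\nu,i\rgl$. Then
$$
E_mF_n(x\otimes y)=\sum_{\substack{s+t=m\\s'+t'=n}}
q^{-s'(\nu-t')+t(\mu-2s'+s)}E_sF_{s'}x\otimes E_tF_{t'}y.
$$
Apply (X2) in the two factors, with summation indices $a$ and $b$. Substitute
$\sigma=s-a$, $\sigma'=s'-a$, $\tau=t-b$, $\tau'=t'-b$ and $r=a+b$, and set
$P=\mu+\sigma-\sigma'$ and $Q=\nu+\tau-\tau'$. We have $\sigma+\tau=m-r$ and
$\sigma'+\tau'=n-r$, and the coefficient of
$F_{\sigma'}E_\sigma x\otimes F_{\tau'}E_\tau y$ is
$$
q^{\tau(\mu+\sigma)-\sigma'(\nu+2\tau-\tau')}
\sum_{a+b=r}q^{Pb-Qa}\qchoose Pa_q\qchoose Qb_q.
$$
The power of $q$ in front is the coefficient of the same term in
$F_{n-r}E_{m-r}(x\otimes y)$. By \eqref{eqn-CV} the sum equals
$\qchoose{P+Q}{r}_q=\qchoose{\mu+\nu+m-n}{r}_q$. This is (X2).
\end{proof}

\subsection{Primitive vectors in a tensor product}
It is a standard device to inspect a maximal component of a primitive vector in
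a tensor product. We apply it to a maximal component below the top one.

\begin{proposition}\label{prop-prim}
Let $M=S(\lambda)$ and let $N$ be a module. Suppose that for all $i\in I$ and
$t>0$ we have $M_{\lambda-t\alpha_i}=0$, or $E_{i,t}=F_{i,t}=0$ on $N$. Then,
for the operators \eqref{eqn-tensor},
\begin{align*}
(M\otimes N)^\prim&=M_\lambda\otimes N^\prim,\\
(M\otimes N)^\coprim&=(M_\lambda\otimes N^\coprim)\oplus
\bigoplus_{\mu<\lambda}M_\mu\otimes N.
\end{align*}
\end{proposition}
\begin{proof}
Let $z$ be primitive of weight $\eta$, and write $z=\sum_\mu z_\mu$ with
$z_\mu\in M_\mu\otimes N_{\eta-\mu}$. Suppose that $z\ne z_\lambda$, and let
$\mu$ be maximal among the weights $\mu\ne\lambda$ with $z_\mu\ne0$. For $n>0$
the component of $E_{i,n}z=0$ in $M_{\mu+n\alpha_i}\otimes N_{\eta-\mu}$ is a
linear combination, with non-zero coefficients, of the vectors
$$
(E_{i,n-t}\otimes E_{i,t})(z_{\mu+t\alpha_i}),\qquad0\le t\le n.
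$$
Let $t>0$. If $\mu+t\alpha_i\ne\lambda$, then $z_{\mu+t\alpha_i}=0$ by
maximality. If $\mu+t\alpha_i=\lambda$, then
$M_{\lambda-t\alpha_i}=M_\mu\ne0$, so $E_{i,t}=0$ on $N$. Hence only the term
$t=0$ remains, and $(E_{i,n}\otimes\id)(z_\mu)=0$ for all $i$ and $n>0$. So
$z_\mu\in M^\prim\otimes N=M_\lambda\otimes N$, a contradiction. Therefore
$z\in M_\lambda\otimes N$. On each weight space of $M_\lambda\otimes N$ the
operator $E_{i,n}$ acts as a non-zero multiple of $\id\otimes E_{i,n}$. This
proves the first formula.

The argument used neither (X2) nor the values of the non-zero coefficients in
\eqref{eqn-tensor}. So it also applies to the graded duals of $M$, $N$ and
$M\otimes N$, with the dual of $M_\mu$ placed in degree $\mu$ and with the
transpose of $F_{i,n}$ in place of $E_{i,n}$. The joint kernel of these
transposes is the annihilator of the coprimitive vectors. For $M$ it is the
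dual of $M_\lambda$, since $M$ is $F$-cyclic. Taking annihilators gives the
second formula.
\end{proof}

\subsection{Steinberg's tensor product theorem}
\begin{theorem}\label{thm-Steinberg}
Let $(\ell_i)$ be admissible and satisfy (A3), and let $\lambda_0$ be
restricted. Then $N\mapsto S(\lambda_0)\otimes\Frob^\ast N$ is a functor from
$\CX^\sharp$ to $\CX$. It sends $S^\sharp(\lambda_1)$ to a module isomorphic to
$S(\lambda_0+\lambda_1)$.
\end{theorem}
\begin{proof}
If $t>0$ and $E_{i,t}$ or $F_{i,t}$ is non-zero on $\Frob^\ast N$, then
$\ell_i$ divides $t$. So the tensor product is a module by (A3) and Lemma
\ref{lem-tensor}. For such $t$ we also have
$t\ge\ell_i>\lgl\lambda_0,i\rgl\ge0$, hence
$S(\lambda_0)_{\lambda_0-t\alpha_i}=0$ by Lemma \ref{lem-rankone}. So
Proposition \ref{prop-prim} applies, and (X3) for $N$ implies (X3) for the
tensor product. If $N=S^\sharp(\lambda_1)$, then the primitive vectors form the
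line of weight $\lambda_0+\lambda_1$, and all other weight spaces are
coprimitive. So the tensor product is $F$-cyclic, and Proposition \ref{prop-S}
finishes the proof.
\end{proof}

\begin{remark}
By (A2), condition (A3) also holds whenever $q_i^{\ell_i}=1$ for all $i$. For
example, one can take all $q_i$ equal to an element of odd order $\ell$, all
$\ell_i=\ell$, and any matrix $(a_{ij})$. Then $q_i^\sharp=1$, and the
coefficients in \eqref{eqn-tensor} equal $1$ on all non-zero terms. In simply
laced finite type these are the operators used in \cite{F}.
\end{remark}

\section{Simple tensor products}\label{sec-simple}
In this section we prove Theorem C. We first factor each simple character along
the components of $\CP$. Then we show that no further factorization is possible
inside a component.

\subsection{Characters}
For an arbitrary datum we set
$$
\chi(\lambda)=\sum_{(n_i)}\dim S(\lambda)_{\lambda-\sum n_i\alpha_i}
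\prod_iz_i^{n_i}\in\DZ[[z_i\mid i\in I]].
$$
We compare power series coefficientwise. Note that $\chi(0)=1$.

\begin{lemma}\label{lem-ineq}
If the datum is symmetric, then
$\chi(\lambda+\mu)\le\chi(\lambda)\chi(\mu)$. Equality holds if and only if
$S(\lambda)\otimes S(\mu)$ is simple.
\end{lemma}
\begin{proof}
The highest weight space of the tensor product generates an $F$-cyclic
submodule, and $S(\lambda+\mu)$ is a quotient of this submodule.
\end{proof}

\begin{lemma}\label{lem-path}
Suppose that the datum is symmetric and that $\{1,\dots,m\}\subset I$ with
$m\ge1$. Suppose that for all $s\ne u$ in $\{1,\dots,m\}$ we have
$[a_{su}]_{q_s}\ne0$ if and only if $|s-u|=1$. Let $\lambda,\mu\in X$ be such
that for $1\le s\le m$
$$
[\lgl\lambda,s\rgl]_{q_s}\ne0\iff s=1,\qquad
[\lgl\mu,s\rgl]_{q_s}\ne0\iff s=m.
$$
Then $\chi(\lambda+\mu)\ne\chi(\lambda)\chi(\mu)$.
\end{lemma}
\begin{proof}
For $J\subset\{1,\dots,m\}$ set $\alpha_J=\sum_{s\in J}\alpha_s$. We claim that
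$S(\lambda)_{\lambda-\alpha_J}$ has dimension $1$ if $J=\{1,\dots,s\}$ for some
$s\ge0$, and is zero otherwise. We use induction on $|J|$. For $J\ne\emptyset$
the space is spanned by vectors $F_{u,1}x$ with $u\in J$ and $x$ of weight
$\lambda-\alpha_{J\setminus\{u\}}$. By induction it is zero unless
$J=\{1,\dots,s\}\cup\{u\}$ with $u>s$. In this case it is spanned by one vector
$F_{u,1}x$ with $x\ne0$, and by \eqref{eqn-EF}
$$
E_{u,1}F_{u,1}x=\Big[\lgl\lambda,u\rgl-\sum_{r=1}^sa_{ur}\Big]_{q_u}x.
$$
The integers $a$ with $[a]_{q_u}=0$ form a subgroup of $\DZ$. So the
coefficient is non-zero if $u=s+1$, and zero if $u>s+1$. In the first case
$F_{u,1}x\ne0$. In the second case the weight spaces belonging to the sets
$J\setminus\{r\}$ with $r\le s$ vanish by induction. Then $F_{u,1}x$ is
primitive, hence zero. This proves the claim.

In the same way, $S(\mu)_{\mu-\alpha_J}$ has dimension $1$ if
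$J=\{s+1,\dots,m\}$ for some $s\le m$, and is zero otherwise. Hence the
coefficient of $z_1\cdots z_m$ in $\chi(\lambda)\chi(\mu)$ is $m+1$, and the
coefficient of $z_1\cdots z_m/z_u$ is $1$ for each $u$. The weight space of
$S(\lambda+\mu)$ belonging to $z_1\cdots z_m$ is the sum of the images of
$F_{1,1},\dots,F_{m,1}$. By Lemma \ref{lem-ineq} each image has dimension at
most $1$. So this weight space has dimension at most $m$.
\end{proof}

\subsection{Factorization along the components}
For the rest of this section we are in the situation of Theorem C, with the
digits \eqref{eqn-digits} and the edges \eqref{eqn-edges}. The datum is
symmetric. The construction of $Z(\lambda)$ shows that $\chi(\lambda)$ depends
only on the $a_{ij}$, the $q_i$ and the integers $\lgl\lambda,i\rgl$. By Lemma
\ref{lem-ineq} we may therefore change $X$ and assume that it contains
fundamental weights.

Set $\ell(i,-1)=1$ and $\ell(i,k)=e_ip^k$ for $k\ge0$, where $p^0=1$. These are
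periods of $q_i$ by Lemma \ref{lem-periods}. Each $e_i$ is invertible in $K$.
As $q_i^{2e_ja_{ij}}=q_j^{2e_ja_{ji}}=1$, we have
\begin{equation}\label{eqn-ediv}
e_i\mid e_ja_{ij}.
\end{equation}
The number $k$ is constant on each component of $\CP$, and we call it the
{\em level} of the component. If $p=0$, then $I\times\{0\}$ is a component. If
$p>0$, then the $p$-adic valuation $v_p(d_i)$ is constant on each component of
level $k\ge0$, because $d_ia_{ij}=d_ja_{ji}$. We enumerate the components as
$C_1,C_2,\dots$ by increasing level. If $p>0$, we order the components of each
level $k\ge0$ so that $v_p(d_i)$ is weakly increasing.

\begin{lemma}\label{lem-adm}
Fix a component $C_t$. Let $k_i$ be minimal such that
$(i,k_i)\notin C_1\cup\dots\cup C_{t-1}$. Then the tuple
$\ell^t_i=\ell(i,k_i)$ is admissible.
\end{lemma}
\begin{proof}
Only (A2) needs proof. Let $k$ be the level of $C_t$, so
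$k_i\in\{k,k+1\}$ for all $i$. If $k_i\le k_j$, then (A2) for the pair $(i,j)$
follows from \eqref{eqn-ediv}. Otherwise $k_i=k+1$ and $k_j=k$. Then $(i,k)$
lies in an earlier component than $(j,k)$, so the two are not joined. If
$k=-1$, this means that $e_i$ divides $a_{ij}$, as required. If $k\ge0$, then
$p>0$, $p$ divides $a_{ij}a_{ji}$, and $v_p(d_i)\le v_p(d_j)$. The inequality
gives $v_p(a_{ij})\ge v_p(a_{ji})$, so $p$ divides $a_{ij}$. With
\eqref{eqn-ediv} we see that $e_ip^{k+1}$ divides $e_jp^ka_{ij}$.
\end{proof}

For a component $C$ set
$\lambda_C=\sum_{(i,k)\in C}\lambda_{i,k}\,\ell(i,k)\,\omega_i$.

\begin{proposition}\label{prop-factor}
For all $\lambda\in X$ we have $\chi(\lambda)=\prod_C\chi(\lambda_C)$.
\end{proposition}
\begin{proof}
Set $\lambda_{<t}=\sum_{s<t}\lambda_{C_s}$. This weight is restricted for the
tuple $(\ell_i^t)$, and both $\lambda_{C_t}$ and $\lambda-\lambda_{<t}$ lie in
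the corresponding lattice $X^\sharp$. Theorems \ref{thm-Frob} and
\ref{thm-Steinberg} give
$\chi(\lambda_{<t+1})=\chi(\lambda_{<t})\chi(\lambda_{C_t})$ and
$$
\chi(\lambda)=\chi(\lambda_{<t})\chi(\lambda-\lambda_{<t})
=\chi(\lambda_{C_1})\cdots\chi(\lambda_{C_{t-1}})\,\chi(\lambda-\lambda_{<t}).
$$
If $p=0$, let $C_t$ be the last component. Then the last factor is
$\chi(\lambda_{C_t})$. If $p>0$, then the last factor is a power series in the
$z_i^{\ell_i^t}$ with constant term $1$. So it tends to $1$ as $t\to\infty$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{thm-simple}
The module $S(\lambda)\otimes S(\mu)$ is simple if and only if no component of
$\CP$ meets the supports of both $\lambda$ and $\mu$.
\end{theorem}
\begin{proof}
Suppose that no component meets both supports. Then the digits of $\lambda+\mu$
are the sums of the digits of $\lambda$ and $\mu$, and for each $C$ one of
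$\lambda_C$, $\mu_C$ is zero. Proposition \ref{prop-factor} gives
$\chi(\lambda+\mu)=\chi(\lambda)\chi(\mu)$, so the tensor product is simple.

Suppose that the component $C=C_t$, of level $k$, meets both supports. We first
show that
\begin{equation}\label{eqn-strict}
\chi(\lambda_C+\mu_C)\ne\chi(\lambda_C)\chi(\mu_C).
\end{equation}
By Theorem \ref{thm-Frob} it is enough to prove this for the dual datum of the
tuple $(\ell_i^t)$. For $(i,k)\in C$ the $i$-th coroot of this datum takes the
values $\lambda_{i,k}$ and $\mu_{i,k}$ on $\lambda_C$ and $\mu_C$. We claim
that for $(i,k)\ne(j,k)$ in $C$ we have $[a_{ij}^\sharp]_{q_i^\sharp}\ne0$ if
and only if the two vertices are joined. We also claim that a digit $a$ at
$(i,k)\in C$ satisfies $[a]_{q_i^\sharp}\ne0$ if and only if $a\ne0$.

If $k=-1$, then $a_{ij}^\sharp=a_{ij}$ and $q_i^\sharp=q_i$. Moreover $e_i>1$,
because a vertex $(i,-1)$ with $e_i=1$ is isolated and lies in no support. So
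$[a]_{q_i}=0$ if and only if $e_i$ divides $a$, and both claims follow. If
$k\ge0$, then $q_i^\sharp=\pm1$, so $[a]_{q_i^\sharp}=\pm a$, and
$a_{ij}^\sharp=e_ja_{ij}/e_i$. As $p=0$ or $v_p(d_i)=v_p(d_j)$, the integer
$a_{ij}$ vanishes in $K$ if and only if $a_{ji}$ does. Again both claims
follow.

Now choose a shortest path in $C$ from the support of $\lambda$ to the support
of $\mu$. It may consist of one vertex. No two non-consecutive vertices of the
path are joined, only its first vertex lies in the support of $\lambda$, and
only its last vertex lies in the support of $\mu$. So Lemma \ref{lem-path}
applies to the dual datum and proves \eqref{eqn-strict}.

Set $\lambda'=\lambda-\lambda_C$ and $\mu'=\mu-\mu_C$. By Proposition
\ref{prop-factor} we have $\chi(\lambda)=\chi(\lambda_C)\chi(\lambda')$ and
$\chi(\mu)=\chi(\mu_C)\chi(\mu')$. Lemma \ref{lem-ineq} gives
$$
\chi(\lambda+\mu)\le\chi(\lambda_C+\mu_C)\chi(\lambda')\chi(\mu')
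\le\chi(\lambda_C)\chi(\mu_C)\chi(\lambda')\chi(\mu')=\chi(\lambda)\chi(\mu).
$$
By \eqref{eqn-strict} the second inequality is not an equality. So the tensor
product is not simple.
\end{proof}

\begin{remark}
In finite type with $q=1$ and $p>0$, an edge of the Dynkin diagram is missing
from the levels $k\ge0$ of $\CP$ only for $p=2$ in types $B$, $C$, $F_4$ and
for $p=3$ in type $G_2$. These are Steinberg's exceptional cases. Outside finite
type they occur for every prime. In type $A_1^{(1)}$ with $I=\{0,1\}$, for
example, we get $S(\omega_0)\otimes S(\omega_1)\cong S(\omega_0+\omega_1)$ for
$q_0=q_1=1$ in characteristic $2$. The same holds if $q_0=q_1$ is a primitive
fourth root of unity.
\end{remark}

\section{Kac--Moody hyperalgebras and quantum groups}\label{sec-qg}
In this section we translate our results into representation theory and prove
Theorem D.

\subsection{Lusztig's algebras}
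Let $(I,\cdot)$ be a Cartan datum, $d_i=(i\cdot i)/2$, $v_i=v^{d_i}$ and
$a_{ij}=(i\cdot j)/d_i$. For a commutative $\DZ[v,v^{-1}]$-algebra $R$ let
$\bff_R$ be Lusztig's algebra, generated by the divided powers
$\theta_i^{(n)}$. Given a root datum with weight lattice $X$, let $\dot U_R$ be
the modified quantum group. Let $\mathfrak n$ be the negative part of the
complex Kac--Moody algebra of $(a_{ij})$. We use the following published
results.
\begin{enumerate}
\item[(Q1)] The algebra $U(\mathfrak n)$ is defined by the Serre relations. For
dominant $\lambda$, the simple module of the Kac--Moody algebra with highest
weight $\lambda$ is the quotient of $U(\mathfrak n)$ by the left ideal generated
by the $f_i^{\lgl\lambda,i\rgl+1}$ \cite[9.11 and 10.4]{K}.
\item[(Q2)] For $\nu\in\DZ_{\ge0}[I]$ the homogeneous component $\bff_{R,\nu}$
is a free $R$-module of rank $\dim U(\mathfrak n)_\nu$
\cite[14.4 and 33.1.3]{LQG}.
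\item[(Q3)] For $i\ne j$ and $m>-a_{ij}n$ we have \cite[7.1.5]{LQG}
$$
\sum_{r+s=m}(-1)^rv_i^{r(1-a_{ij}n-m)}\theta_i^{(r)}\theta_j^{(n)}\theta_i^{(s)}=0.
$$
For $n=1$ and $m=1-a_{ij}$ these are the quantum Serre relations.
\item[(Q4)] The algebra $\dot U_R$ is generated by orthogonal idempotents
$1_\mu$ ($\mu\in X$) and elements $x^\pm1_\mu$ ($x\in\bff_R$). The defining
relations say that $x\mapsto x^\pm$ is linear and multiplicative, that $x^\pm$
shifts weights by $\pm\deg x$, and that $E_{i,n}=(\theta_i^{(n)})^+$ and
$F_{i,n}=(\theta_i^{(n)})^-$ satisfy (X2) on $1_\mu$, together with the
relations obtained from (X2) by interchanging $E$ with $F$ and $\mu$ with
$-\mu$ \cite[31.1.3]{LQG}.
\end{enumerate}

\subsection{Simple highest weight modules}
Suppose that the simple roots are linearly independent. Let $R=K$ with
$v\mapsto q$, and set $q_i=q^{d_i}$. Denote by $L(\lambda)$ the simple quotient
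of the Verma module of $\dot U_K$ with highest weight $\lambda$. We use the
same notation in a second setting, in which $(a_{ij})$ is any generalized
Cartan matrix and all $q_i=1$. There $L(\lambda)$ is the simple $X$-graded
highest weight module over $K$ of the hyperalgebra, i.e.\ of the integral form
generated by the divided powers of the Chevalley generators.

\begin{proposition}\label{prop-LS}
In both settings $L(\lambda)\cong S(\lambda)$, where the divided powers act as
the $E$- and $F$-operators.
\end{proposition}
\begin{proof}
The divided powers satisfy (X2), by (Q4) in the first setting and by Kostant's
formula for $\mathfrak{sl}_2$ in the second. So $L(\lambda)$ is a simple
$F$-cyclic module with highest weight $\lambda$.
\end{proof}

In both settings the datum is symmetric, and \eqref{eqn-tensor} is the usual
tensor product. So Theorem C is a statement about $L(\lambda)\otimes L(\mu)$,
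and Theorems A and B give the following.

\begin{corollary}
In both settings, let $(\ell_i)$ be admissible, $\lambda_0$ restricted and
$\lambda_1\in X^\sharp$. Then
$$
L(\lambda_0+\lambda_1)\cong L(\lambda_0)\otimes L(\lambda_1),
$$
and $L(\lambda_1)$ is the Frobenius pull-back of the simple module
$L^\sharp(\lambda_1)$ for the Cartan matrix $(\ell_ja_{ij}/\ell_i)$. In the
first setting, for any root of unity $q$, one can take for $\ell_i$ the order
of $q_i^2$. In the second setting, for $p>0$, one can take any powers $\ell_i$
of $p$ that satisfy (A2).
\end{corollary}

\begin{remark}\label{rem-notgen}
Let $I=\{1,2\}$, $d_1=d_2=1$ and $a_{12}=a_{21}=-\ell$, and let $q^2$ have
order $\ell\ge2$. The weight $\omega_2$ is restricted for the tuple
$(\ell,\ell)$. If $v$ is the highest weight vector of $L(\omega_2)$, then
$F_{1,\ell}F_{2,1}v\ne0$ by \eqref{eqn-EF}. But every monomial of the same
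degree in $F_{1,1}$ and $F_{2,1}$ kills $v$, since $F_{1,1}v=0$ and
$F_{1,1}^\ell=0$. So $L(\omega_2)$ is not generated by the $F_{i,1}$.
\end{remark}

\subsection{The quasi-classical case}
For diagrams without odd cycles the following lemma is a consequence of
\cite[33.2]{LQG}. We treat all diagrams by the familiar device of twisting with
a bicharacter.

\begin{lemma}\label{lem-qc}
Let $K=\DC$, and suppose that $q_i=\pm1$ for all $i$. Choose a root datum with
linearly independent simple roots and with fundamental weights.
\begin{enumerate}
\item The algebra $\bff_\DC$ is defined by the generators $\theta_i$ and the
quantum Serre relations.
\item If $x\in\bff_\DC$ and $x^-$ acts as zero on $L(\lambda)$ for all
$\lambda\in X$, then $x=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order $I$ linearly. Let $g\colon\DZ[I]\times\DZ[I]\to\{\pm1\}$ be the
bicharacter with $g(i,j)=q_i^{a_{ij}}$ for $i>j$ and $g(i,j)=1$ for $i\le j$.
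As the datum is symmetric, $g(i,j)g(j,i)=q_i^{a_{ij}}$ for $i\ne j$. Note that
$[n]_{q_i}=q_i^{n-1}n$ and $\qchoose nr_{q_i}=q_i^{r(n-r)}\binom nr$.

(1) Let $\tilde\bff$ be the algebra defined by the quantum Serre relations. It
maps onto $\bff_\DC$, since $[n]_{q_i}\ne0$ for $n>0$. Define a new associative
product on $\tilde\bff$ by $x\ast y=g(\deg x,\deg y)\,xy$. For $i\ne j$ and
$r+s=n=1-a_{ij}$ we have
$$
\binom nr\,\theta_i^{\ast r}\ast\theta_j\ast\theta_i^{\ast s}
=g(j,i)^nq_i^{ra_{ij}}\binom nr\,\theta_i^r\theta_j\theta_i^s
=g(j,i)^n\qchoose nr_{q_i}\theta_i^r\theta_j\theta_i^s,
$$
because $r(n-r)\equiv ra_{ij}$ modulo $2$. So the $\theta_i$ satisfy the
classical Serre relations for the product $\ast$. By (Q1) and (Q2),
$\dim\tilde\bff_\nu\le\dim U(\mathfrak n)_\nu=\dim\bff_{\DC,\nu}$. Hence
$\tilde\bff=\bff_\DC$.

(2) Let $\nu=\sum\nu_jj$ and $\mu=\lambda-\sum\nu_j\alpha_j$. On
$L(\lambda)_\mu$ define
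$$
e_i'=g(i,\nu)\,q_i^{\lgl\mu,i\rgl+1}E_{i,1},\qquad f_i'=g(i,\nu)\,F_{i,1}.
$$
On this space $[e'_i,f'_i]$ acts as
$q_i^{\lgl\mu,i\rgl+1}[\lgl\mu,i\rgl]_{q_i}=\lgl\mu,i\rgl$. For $i\ne j$ the
operators $e'_if'_j$ and $f'_je'_i$ differ by the factor
$g(i,j)g(j,i)q_i^{a_{ij}}=1$. By Kostant's formula the operators
$(e_i')^n/n!$ and $(f_i')^n/n!$ satisfy (X2) with all parameters equal to $1$.
On each weight space they agree with $E_{i,n}$ and $F_{i,n}$ up to sign. So
they make $L(\lambda)$ into a simple $F$-cyclic module for the parameters $1$.
By Propositions \ref{prop-S} and \ref{prop-LS}, $L(\lambda)$ has the same
character as the simple module of the Kac--Moody algebra.

If $\lgl\lambda,i\rgl\ge\nu_i$ for all $i$, then (Q1) and (Q2) now give
$\dim L(\lambda)_\mu=\dim\bff_{\DC,\nu}$. So the surjection
$\bff_{\DC,\nu}\to L(\lambda)_\mu$, $x\mapsto x^-v$, with $v$ a highest weight
vector, is injective. It remains to choose $\lambda$ large enough for all
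homogeneous components of $x$.
\end{proof}

\subsection{The quantum Frobenius homomorphism}
Let $\zeta\in\DC$ be a root of unity, $q_i=\zeta^{d_i}$, and let $\ell_i$ be
the order of $q_i^2$. This tuple is admissible, by Lemma \ref{lem-periods} and
the computation preceding \eqref{eqn-ediv}. The Cartan datum
$i\circ j=\ell_i\ell_j\,(i\cdot j)$ has the Cartan matrix $(a_{ij}^\sharp)$,
and at $v=\zeta$ it has the parameters $q_i^\sharp=\pm1$. A root datum with
weight lattice $X$ yields one for $(I,\circ)$ with weight lattice $X^\sharp$
\cite[2.2.5]{LQG}.

\begin{theorem}\label{thm-Fr}
Let $R$ be a commutative $\DZ[\zeta]$-algebra, with $v\mapsto\zeta$.
\begin{enumerate}
\item There is a unique $R$-algebra homomorphism
$\Fr\colon\bff_R\to\bff_R^\sharp$ that sends $\theta_i^{(n)}$ to
$\theta_i^{(n/\ell_i)}$ if $n\in\ell_i\DZ$, and to $0$ otherwise.
\item For every root datum there is a unique $R$-algebra homomorphism
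$\dot U_R\to\dot U_R^\sharp$ that sends $x^\pm1_\mu$ to $\Fr(x)^\pm1_\mu$ if
$\mu\in X^\sharp$, and to $0$ otherwise.
\item There is a unique $R$-algebra homomorphism
$\Fr'\colon\bff_R^\sharp\to\bff_R$ that sends $\theta_i^{(n)}$ to
$\theta_i^{(\ell_in)}$. It satisfies $\Fr\circ\Fr'=\id$.
\end{enumerate}
\end{theorem}
\begin{proof}
Uniqueness is clear. By (Q2), $\bff_{\DZ[\zeta]}$ is the
$\DZ[\zeta]$-subalgebra of $\bff_\DC$ generated by the divided powers, and the
same holds for $\bff^\sharp$. So in (1) and (3) it suffices to treat $R=\DC$.
The general case follows by restriction to $\DZ[\zeta]$ and base change.

(1) The statement depends only on the Cartan datum. So we may choose a root
datum with linearly independent simple roots and with fundamental weights. The
dual root datum has the same two properties. Let $\mathcal F$ be the free
$\DC$-algebra on symbols $x_{i,n}$. Define $\pi\colon\mathcal F\to\bff_\DC$ by
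$\pi(x_{i,n})=\theta_i^{(n)}$. Define
$\pi^\sharp\colon\mathcal F\to\bff^\sharp_\DC$ by
$\pi^\sharp(x_{i,n})=\theta_i^{(n/\ell_i)}$ for $n\in\ell_i\DZ$, and
$\pi^\sharp(x_{i,n})=0$ otherwise. As $\pi$ is surjective, we have to show that
$\ker\pi\subset\ker\pi^\sharp$.

For $\lambda\in X^\sharp$, Theorem \ref{thm-Frob} and Proposition \ref{prop-LS}
give an isomorphism $L(\lambda)\cong\Frob^\ast L^\sharp(\lambda)$. For each
$x\in\mathcal F$ it identifies the action of $\pi(x)^-$ on $L(\lambda)$ with
the action of $\pi^\sharp(x)^-$ on $L^\sharp(\lambda)$. So if $\pi(x)=0$, then
$\pi^\sharp(x)^-$ acts as zero on all $L^\sharp(\lambda)$. By Lemma
\ref{lem-qc}(2), $\pi^\sharp(x)=0$.

(2) As in \cite[Section 2]{M}, we check the relations in (Q4). If $x$ is
homogeneous and $\Fr(x)\ne0$, then $\deg x$ is a sum of elements
$\ell_i\alpha_i$, so translation by $\deg x$ preserves $X^\sharp$ and its
complement. Together with (1) this settles all relations except the commutation
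relations. For $\mu\notin X^\sharp$ both sides of a commutation relation on
$1_\mu$ are sent to $0$. For $\mu\in X^\sharp$ the verification is the one in
the proof of Theorem \ref{thm-Frob}(1). It uses only Lemma \ref{lem-Lucas},
whose identities hold in $\DZ[\zeta]$, and it is unchanged when $E,F$ and
$\mu,-\mu$ are interchanged.

(3) By Lemma \ref{lem-Lucas} we have
$\theta_i^{(\ell_ir)}\theta_i^{(\ell_is)}
=\qchoose{r+s}{r}_{q_i^\sharp}\theta_i^{(\ell_i(r+s))}$. By Lemma
\ref{lem-qc}(1) it is therefore enough to prove, for $i\ne j$,
\begin{equation}\label{eqn-Serre}
\sum_{r+s=1-a_{ij}^\sharp}(-1)^r
\theta_i^{(\ell_ir)}\theta_j^{(\ell_j)}\theta_i^{(\ell_is)}=0.
\end{equation}
The computation is Lusztig's \cite[35.2]{LQG}. We repeat it to show that it
needs no assumption on the Cartan datum. Write $\ell=\ell_i$, $q=q_i$ and
$m=\ell(1-a_{ij}^\sharp)=\ell-a_{ij}\ell_j$. For $0\le t<\ell$, (Q3) gives
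$$
\sum_{r+s=m-t}(-1)^rq^{r(t+1-\ell)}
\theta_i^{(r)}\theta_j^{(\ell_j)}\theta_i^{(s)}=0.
$$
Multiply this from the right by $(-1)^tq^{t(1-m)}\theta_i^{(t)}$ and sum over
$t$. The result is
$$
\sum_{r+u=m}(-1)^rq^{r(1-\ell)}
\left(\sum_{t=0}^{\ell-1}(-1)^tq^{t(1-u)}\qchoose ut_q\right)
\theta_i^{(r)}\theta_j^{(\ell_j)}\theta_i^{(u)}=0.
$$
By Lemma \ref{lem-Lucas}(2) and $q^{2\ell}=1$, the inner sum depends only on
the residue of $u$ modulo $\ell$. By \eqref{eqn-gauss} it is $1$ if $\ell$
divides $u$, and $0$ otherwise. So only terms with $r,u\in\ell\DZ$ remain.
Finally $(-1)^\ell q^{\ell(1-\ell)}=-1$. This follows from $q^{2\ell}=1$ if
$\ell$ is odd, and from $q^\ell=-1$ if $\ell$ is even. So we obtain
\eqref{eqn-Serre}. The identity $\Fr\circ\Fr'=\id$ holds on generators.
\end{proof}

\end{document}
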